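# An elementary proof of Pisot's $d$-th root conjecture over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Sun and Wang proved a function field analogue of Pisot's $d$-th root conjecture, assuming that the group generated by the roots of the recurrence contains no constant other than $1$. Their proof uses a subspace theorem, the Brownawell–Masser inequality and a theorem on Büchi's problem. We give a short proof of their theorem using only linear algebra, unique factorization, and counting zeros and poles on a curve. With the Skolem–Mahler–Lech theorem, the same method also removes their assumption on constants.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, let $K=k(C)$ be the function field of a smooth projective curve, and let $d\ge2$. An *exponential polynomial* over a field is a sequence
$$b(n)=\sum_{i=1}^{\ell}B_i(n)\beta_i^{\,n}\qquad(n=0,1,2,\dots),$$
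where the $B_i$ are polynomials over that field and the *roots* $\beta_i$ are nonzero elements of it. Let $\Gamma$ be the multiplicative group generated by the roots.

**Theorem 1** (Guo–Sun–Wang [5, Theorem 2]). *Let $b$ be an exponential polynomial over $K$ with $\Gamma\cap k^*=\{1\}$. Suppose that $b(n)$ is a $d$-th power in $K$ for infinitely many $n$. Then there are $R\in k[T]$ and an exponential polynomial $a$ over $\overline K$ such that $b(n)=R(n)a(n)^d$ for all $n$.*

### Previous work

Pisot's original conjecture was proved by Zannier [13]. Over $\mathbb C[t]$, Fuchs and Heintze [4] studied perfect powers in power sums with a dominant root. Theorem 1 needs no dominant root.

The proof in [5] has four stages.

1. Wang's effective subspace theorem [12] and Levin's method [8] give a GCD estimate for polynomials evaluated at $S$-units, with explicit dependence on the heights of the coefficients.
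2. This estimate, a genus bound and the Brownawell–Masser inequality [2] give a uniform theorem on $d$-th powers.
3. That theorem is applied for each $n$ separately, and a specialization result assembles the conclusions.
4. The Pasten–Wang theorem on Büchi's problem [10] handles the remaining polynomial factor.

Guo, Nguyen, Sun and Wang [6] later proved more general results on multiple zeros, building on the same GCD estimate. I know of no earlier proof of Theorem 1 that avoids this machinery.

### What is new

Sections 2–5 prove Theorem 1 in full without any of these results. We regard $b$ as a polynomial over $K(T)$, where $T$ stands for $n$, and compare two counts.

- The $n$-th value of a polynomial with at least two terms has $\gg n$ distinct zeros on $C$.
- The $n$-th values of two coprime polynomials have $o(n)$ common zeros.

So the $n$-th value of each irreducible factor with at least two terms has a simple zero shared with no other factor. The exponent of that factor is therefore divisible by $d$.

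The main simplification is the proof of the second count. It uses one auxiliary polynomial, found by a dimension count. Because we work over $K(T)$, this polynomial serves for all large $n$, and its coefficients never have to be estimated. The appeal to Büchi's problem is replaced by evaluation at one point. We do not reprove the uniform GCD estimates of [5], which are not needed.

Section 6 proves the following supplement, which is new as far as I know.

**Theorem 2.** *Let $b$ be any exponential polynomial over $K$, and let $q$ be the order of the torsion subgroup of $\Gamma$. Suppose that each residue class modulo $q$ contains infinitely many $n$ for which $b(n)$ is a $d$-th power in $K$. Then there are exponential polynomials $c$ over $k$ and $a$ over $\overline K$ such that $b(n)=c(n)a(n)^d$ for all $n$.*

The hypothesis holds whenever $b(n)$ is a $d$-th power for all large $n$. Thus Theorem 2 gives the unrestricted analogue of Pisot's conjecture proposed in [5]. Remarks 4 and 5 of that paper discuss the cases where $\Gamma\cap k^*$ is finite, or is infinite cyclic and the $B_i$ are constant polynomials. They describe further relaxation as difficult.

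### Sources of the ideas

Detecting multiple zeros by a derivation on polynomials is due to Corvaja and Zannier [3], and is also used in [5]. Lemma 3 is the classical device of dividing by one term and differentiating. The codimension count in Lemma 5 is the one used in [5, 8]. The use of an auxiliary polynomial follows Stepanov [11]; see [1, Appendix A] for a related application over finite fields. It is also close in spirit to the use of jets for subvarieties of codimension two by Noguchi, Winkelmann and Yamanoi [9].

## 2. Notation

For $p\in C$, let $v_p$ be the order at $p$. For $g\in K^*$, let $h(g)$ be the number of poles of $g$, counted with multiplicity. This is also the number of zeros, and $h(g)\ge1$ unless $g\in k$.

Fix $t\in K\setminus k$ and write $g'=dg/dt$. Then $g'=0$ exactly when $g\in k$. With $\kappa=1+\max_p v_p(dt)$ we have
$$v_p(g')\ge v_p(g)-\kappa\qquad(g\in K,\ p\in C).\tag{1}$$

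Fix $u_1,\dots,u_r\in K^*$ such that $u^{\mathbf i}=u_1^{i_1}\cdots u_r^{i_r}$ is nonconstant for every nonzero $\mathbf i\in\mathbb Z^r$. We allow $r=0$. Let $S\subset C$ be a finite set containing the zeros and poles of $dt,u_1,\dots,u_r$. At a point $p\notin S$, the function $t-t(p)$ is a local parameter, and $g\mapsto g'$ is ordinary differentiation of Laurent series.

Put
$$F=K(T),\qquad A=F[x_1,\dots,x_r].$$
Degrees, monomials and terms of elements of $A$ refer to the variables $x_j$. For $P\in A$ and large $n$, let $P(n)\in K$ be the result of substituting
$$T=n,\qquad x_j=u_j^{\,n}.$$
Throughout Sections 2–4, $n$ is sufficiently large. Implied constants may depend on everything except $n$ and $p$.

If $\varphi\in K[T]$, then $\varphi(n)$ is a $k$-linear combination of finitely many fixed functions, so it has boundedly many poles. Taking quotients gives
$$\varphi(n)\ne0\quad\text{and}\quad h(\varphi(n))=O(1)\qquad(\varphi\in F^*).\tag{2}$$
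Put $H=\sum_j h(u_j)$. It follows that, for $0\ne P\in A$,
$$P(n)\text{ has at most }Hn\deg P+O(1)\text{ poles, of which }O(1)\text{ lie outside }S.\tag{3}$$
Here poles are counted with multiplicity.

Let $D$ be the derivation of $A$ determined by
$$Dg=g'\quad(g\in K),\qquad DT=0,\qquad Dx_j=T\,\frac{u_j'}{u_j}\,x_j.$$
It maps each line $Fx^{\mathbf i}$ into itself, so **$D$ introduces no new monomials**. Moreover,
$$(DP)(n)=P(n)'.\tag{4}$$
Indeed, this holds for elements of $K$, for $T$ and for the $x_j$, and it is preserved by sums, products and quotients.

## 3. Many zeros

**Lemma 3.** *Every monomial occurring in $P\in A$ is an $F$-linear combination of $P,DP,D^2P,\dots$.*

*Proof.* The $F$-span $E$ of these polynomials is stable under $D$. Let $x^{\mathbf i}$ occur in $P$. Among the elements of $E$ in which $x^{\mathbf i}$ occurs, choose $G$ with the fewest terms. We must show that $G$ has only one term.

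Suppose that another monomial $x^{\mathbf j}$ occurs in $G$. After scaling, $G=x^{\mathbf j}+\varphi x^{\mathbf i}+\cdots$ with $\varphi\in F^*$. Write $Dx^{\mathbf j}=\lambda x^{\mathbf j}$ with $\lambda\in F$. Then $DG-\lambda G\in E$ has fewer terms than $G$, so $x^{\mathbf i}$ does not occur in it. This means that $D(\varphi x^{\mathbf i})=\lambda\varphi x^{\mathbf i}$.

By (4), the functions $\varphi(n)u^{n\mathbf i}$ and $u^{n\mathbf j}$ have the same logarithmic derivative, so their ratio is constant. Hence $h(\varphi(n))=n\,h(u^{\mathbf j-\mathbf i})\ge n$, contradicting (2). ∎

**Corollary 4.** *Let $0\ne P\in A$. Then $P(n)\ne0$ for large $n$. If $P$ has at least two terms, then $P\nmid DP$, and $P(n)$ has $\gg n$ distinct zeros outside $S$.*

*Proof.* Let $x^{\mathbf i}$ occur in $P$. Lemma 3 gives a finite sum $x^{\mathbf i}=\sum_l\varphi_lD^lP$ with $\varphi_l\in F$. By (4),
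$$u^{n\mathbf i}=\sum_l\varphi_l(n)\,P(n)^{(l)}.$$
Thus $P(n)\ne0$. By (1) and (2), there is also a constant $M\ge1$, independent of $n$ and $p$, such that
$$v_p(P(n))\le n\,v_p(u^{\mathbf i})+M\qquad(p\in C).\tag{5}$$
We may use the same $M$ for all monomials of $P$.

Now suppose that two distinct monomials $x^{\mathbf i},x^{\mathbf j}$ occur in $P$. If $P$ divided $DP$, it would divide every $D^lP$, and hence the monomial $x^{\mathbf i}$. This is impossible.

Finally, (5) gives
$$
\begin{aligned}
\sum_{p\notin S}v_p(P(n))=-\sum_{p\in S}v_p(P(n))
&\ge-n\sum_{p\in S}\min\{v_p(u^{\mathbf i}),v_p(u^{\mathbf j})\}-M|S|\\
&=n\,h(u^{\mathbf i-\mathbf j})-M|S|\ \ge\ n-M|S|.
\end{aligned}
$$
By (5) again, each zero outside $S$ has multiplicity at most $M$. So there are at least $n/M-|S|$ such zeros. ∎

## 4. Few common zeros

**Lemma 5.** *If $P,Q\in A$ are nonzero and coprime, then $P(n)$ and $Q(n)$ have $o(n)$ distinct common zeros.*

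*Proof.* Let $V_m\subset A$ be the $F$-space of polynomials of degree at most $m$. Its dimension is $N(m)=\binom{m+r}{r}$. Put $\mu=\deg P$ and $\nu=\deg Q$. For $m>\mu+\nu$, let
$$W=PV_{m-\mu}+QV_{m-\nu}\subset V_m.$$
By coprimality, the two summands meet in $PQV_{m-\mu-\nu}$. So $W$ has codimension
$$\delta=N(m)-N(m-\mu)-N(m-\nu)+N(m-\mu-\nu)=O(m^{r-2}),$$
since this is a second difference of a polynomial of degree $r$. Let $L$ be any positive integer. As $N(m)\ge m^r/r!$, we can fix $m$ so large that $s=Lm$ satisfies $s\delta<N(m)$.

*The auxiliary polynomial.* Put $W_0=V_m$ and
$$W_j=\{G\in V_m:\ G,DG,\dots,D^{j-1}G\in W\}\qquad(j\ge1).$$
For $G\in W_j$ and $\varphi\in F$, Leibniz's rule gives
$$D^l(\varphi G)\equiv\varphi\,D^lG\pmod W\qquad(0\le l\le j).$$
Hence $W_j$ is an $F$-subspace. Since $DV_m\subset V_m$, the same congruence shows that
$$W_j\longrightarrow V_m/W,\qquad G\longmapsto D^jG \bmod W$$
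is an $F$-linear map. Its kernel is $W_{j+1}$. Therefore $\dim W_s\ge N(m)-s\delta>0$. Fix a nonzero $G\in W_s$ and write
$$D^jG=PX_j+QY_j,\qquad X_j,Y_j\in A\quad(0\le j<s).\tag{6}$$

*Counting zeros.* Let $p$ be a common zero of $P(n)$ and $Q(n)$. Assume that $p\notin S$ and that $p$ is not a pole of any $X_j(n)$ or $Y_j(n)$. By (3), this excludes only $O(1)$ points. By (4) and (6), $G(n)$ and its first $s-1$ derivatives vanish at $p$. Thus $v_p(G(n))\ge s$.

But $G(n)\neq0$ by Corollary 4, and by (3) it has at most $Hmn+O(1)$ zeros, counted with multiplicity. So the number of common zeros is at most
$$\frac{Hmn}{s}+O(1)=\frac{Hn}{L}+O(1).$$
Since $L$ was arbitrary, the lemma follows. ∎

## 5. Proof of Theorem 1

**Proposition 6.** *Let $0\ne f\in A$, and suppose that $f(n)$ is a $d$-th power in $K$ for infinitely many $n$. Then every irreducible factor $P$ of $f$ with at least two terms has multiplicity divisible by $d$.*

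*Proof.* Write $f=P^eQ$ with $P\nmid Q$. By Corollary 4, $P$ is coprime to $Q\cdot DP$, and $P(n)$ has $\gg n$ distinct zeros outside $S$. By Lemma 5, only $o(n)$ of them are zeros of $Q(n)P(n)'$. By (3), only $O(1)$ of them are poles of $Q(n)$.

For large $n$, choose a zero $p\notin S$ of neither kind. Both $Q(n)$ and $P(n)'$ are regular at $p$, and their product does not vanish there. Hence $v_p(Q(n))=0$ and $v_p(P(n))=1$, so $v_p(f(n))=e$. Taking $n$ such that $f(n)$ is a $d$-th power gives $d\mid e$. ∎

*Proof of Theorem 1.* Since $\Gamma\cap k^*=\{1\}$, the group $\Gamma$ is free abelian, and any basis $u_1,\dots,u_r$ is as in Section 2. Multiplying $b(n)$ by a power of $(u_1\cdots u_r)^{dn}$ affects neither the hypothesis nor the conclusion. So we may assume that $b(n)=f(n)$ for all $n$, with $f\in K[T,x_1,\dots,x_r]$. The case $f=0$ is trivial, so let $f\ne0$.

Replace $K$ by a finite extension over which $f$ splits into absolutely irreducible factors. The hypotheses persist. Up to a scalar, each factor is now a variable $x_j$, a linear polynomial $T-\alpha$, or a polynomial with at least two terms in $x$. By Gauss's lemma, factors of the last kind are irreducible in $A$ and have the same multiplicities there. Proposition 6 gives
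$$f=\beta\,R(T)\,x^{\mathbf i}\,G^d\prod_j(T-\alpha_j)^{e_j},$$
where $\beta\in K^*$, $R\in k[T]$, $G\in K[T,x_1,\dots,x_r]$, and the $\alpha_j$ are distinct elements of $K\setminus k$.

Fix $j$. For each $n$, the nonconstant function $n-\alpha_j$ has a zero $p_n$, and different $n$ give different points. So for large $n$, the point $p_n$ avoids $S$ and the zeros and poles of
$$\beta,\qquad \alpha_j',\qquad \alpha_j-\alpha_l\quad(l\ne j).$$
Then $n-\alpha_j$ has order $1$ at $p_n$. For $l\ne j$, the function $n-\alpha_l=(n-\alpha_j)+(\alpha_j-\alpha_l)$ has order $0$ there. Since $R(n)\in k^*$ and $G(n)\ne0$ for large $n$, we get
$$v_{p_n}(f(n))=e_j+d\,v_{p_n}(G(n)).$$
Thus $d\mid e_j$.

Absorbing the factors $(T-\alpha_j)^{e_j}$ into $G^d$ gives the polynomial identity $f=\beta R(T)x^{\mathbf i}G^d$. Choose $\gamma,\eta\in\overline K$ with $\gamma^d=\beta$ and $\eta^d=u^{\mathbf i}$, and put $a(n)=\gamma\,\eta^nG(n)$. Then $b(n)=R(n)a(n)^d$ for all $n$. ∎

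## 6. Allowing constant roots

This section proves Theorem 2 and is not needed for Theorem 1. It uses one outside result.

**Skolem–Mahler–Lech theorem** [7]. *Over a field of characteristic zero, let $B_1,\dots,B_\ell$ be nonzero polynomials, with $\ell\ge1$. Let $\beta_1,\dots,\beta_\ell$ be nonzero elements such that no ratio $\beta_i/\beta_j$ with $i\ne j$ is a root of unity. Then $\sum_iB_i(n)\beta_i^n=0$ for only finitely many $n\geq 0$.*

### The torsion-free case

Suppose that $q=1$. The group $\Gamma/(\Gamma\cap k^*)$ embeds in the divisor group of $C$, so it is free abelian. Thus $\Gamma$ has a basis $\theta_1,\dots,\theta_\rho,u_1,\dots,u_r$, where the $\theta_j$ lie in $k^*$ and the $u_j$ are as in Section 2.

Replace $F=K(T)$ by $F=K(z)$, where $z=(T,z_1,\dots,z_\rho)$, and put $Dz_j=0$. In defining $P(n)$, substitute for $z$ the point
$$\xi_n=(n,\theta_1^n,\dots,\theta_\rho^n)\in k^{\rho+1}.$$
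The Skolem–Mahler–Lech theorem gives:
$$\text{a nonzero element of }K[z]\text{ vanishes at }\xi_n\text{ for only finitely many }n.\tag{7}$$
Since $\xi_n$ has constant coordinates, (2), (3) and (4) remain true. The proofs of Lemma 3, Corollary 4, Lemma 5 and Proposition 6 now apply unchanged. As in Section 5, we may therefore assume that $b(n)=f(n)$, where
$$f=Q\,x^{\mathbf i}G^d,\qquad 0\ne Q\in K[z],\quad 0\ne G\in K[z,x_1,\dots,x_r].$$

Let $P$ be an irreducible factor of $Q$ in $K[z]$, scaled so that one coefficient is $1$. Suppose that $P\notin k[z]$, and write $Q=P^eU$ with $P\nmid U$. We claim that $d\mid e$.

The polynomial $DP$ is obtained by differentiating the coefficients of $P$. It is nonzero, and its monomials in $z$ form a proper subset of those of $P$. Hence $P\nmid DP$, so $P$ and $U\cdot DP$ are coprime in $K[z]$. Enlarge $S$ to contain the poles of all coefficients of $P$ and $U$.

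*For large $n$, the function $P(n)$ has a zero outside $S$.* For $p\in S$, let $w_p$ be the least order at $p$ of a coefficient of $P$. One coefficient is $1$ and another is nonconstant, so every $w_p$ is at most $0$ and some $w_p$ is negative. Expand $P$ in a local parameter $\pi$ at $p$. The coefficient of $\pi^{w_p}$ is a nonzero element of $k[z]$, so (7) gives $v_p(P(n))=w_p$ for large $n$. Thus $P(n)$ has a pole but has no zero in $S$. It must have a zero elsewhere.

*For large $n$, the functions $P(n)$ and $U(n)P(n)'$ have no common zero outside $S$.* Let
$$Y\subset(C\setminus S)\times\mathbb A^{\rho+1}$$
be the closed set defined by $P=U\cdot DP=0$. A component of $Y$ that dominates $C$ has dimension at most $\rho$, because the two polynomials are coprime over $K$. Any other component lies in a fibre $\{p\}\times\mathbb A^{\rho+1}$. It also has dimension at most $\rho$, because $P$ has a coefficient equal to $1$ and so does not vanish on the whole fibre. The projection of $Y$ to $\mathbb A^{\rho+1}$ therefore lies in a hypersurface. By (7), it contains $\xi_n$ for only finitely many $n$.

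For large $n$, these two statements give a point $p\notin S$ with $v_p(P(n))=1$ and $v_p(U(n))=0$. Then $v_p(f(n))=e+d\,v_p(G(n))$, which proves the claim.

After absorbing $d$-th powers into $G^d$, we have $f=\beta R(z)x^{\mathbf i}G^d$ with $\beta\in K^*$ and $R\in k[z]$. Take $c(n)=R(\xi_n)$, and define $a$ as in Section 5.

### The general case

For $0\le j<q$, the exponential polynomial $n\mapsto b(j+qn)$ has its roots in the torsion-free group $\{\gamma^q:\gamma\in\Gamma\}$. By the case just proved,
$$b(j+qn)=c_j(n)a_j(n)^d\qquad(n\ge0),$$
with $c_j$ over $k$ and $a_j$ over $\overline K$. Choosing $q$-th roots of the roots of $c_j$ and $a_j$, we obtain exponential polynomials $\tilde c_j$ over $k$ and $\tilde a_j$ over $\overline K$ such that
$$\tilde c_j(j+qn)=c_j(n),\qquad \tilde a_j(j+qn)=a_j(n).$$
The indicator function of the class $j$ modulo $q$ is $\chi_j(n)=q^{-1}\sum_{\zeta^q=1}\zeta^{n-j}$, which is an exponential polynomial over $k$. Then $c=\sum_j\chi_j\tilde c_j$ and $a=\sum_j\chi_j\tilde a_j$ satisfy $b(n)=c(n)a(n)^d$ for all $n$. This proves Theorem 2. ∎
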